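\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CM}{\mathit{CM}}
\newcommand{\TS}{\mathit{TS}}
\newcommand{\Chain}{\mathit{Chain}}
\newcommand{\Ranges}{\mathit{Ranges}}
\newcommand{\tO}{\tilde O}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}

\begin{document}

\title{Optimal Unconditional Separations between\\ Cumulative Memory and Time-Space Complexity}
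\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cumulative memory of a computation is its space summed over time. In pebble games and relative to random oracles, some problems need far less cumulative memory than the best possible product of time and peak space. Beame and Kornerup asked whether this also happens in general models of computation, and showed that the standard lower bound methods cannot prove that it does.

We prove that it does. We give an explicit function on $n$ bits that a deterministic random-access machine computes with cumulative memory $\tO(n)$, but for which every randomized branching program or quantum circuit has time-space product $\tOm(n^{3/2})$. The exponent $3/2$ is optimal. More generally, we determine exactly which pairs of exponents the two measures can have on branching programs, and realize each pair by an explicit function.

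Our lower bound method uses the space bound at every time scale. It also gives a space hierarchy theorem with a nearly quadratic gap in time. For every $\varepsilon>0$ and every $s$ from logarithmic to nearly linear, there is a function with $n$ input bits and at most $n$ output bits that is computable in time $\tO(n)$ and space $O(s)$, but requires time $n^{2-\varepsilon}/s$ in space $s$, even for non-uniform quantum algorithms.
\end{abstract}

\section{Introduction}

An algorithm that runs for $T$ steps and at some moment holds $S$ bits is traditionally charged the time-space product $TS$. When memory is paid for only while it is in use, the natural charge is the \emph{cumulative memory} $\CM=\sum_t S_t$, where $S_t$ is the space at step $t$~\cite{AS15}. A particular algorithm can obviously have $\CM\ll TS$. It is much less clear that there is a \emph{problem} whose cumulative memory is far below the time-space product of every algorithm that solves it.

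Beame and Kornerup~\cite{BK23} exhibited such problems in the black pebble game and in the random oracle model. The central question of their paper is whether they exist in general models, with no cryptographic or black-box assumption, and they conjectured that an unconditional gap exists. Their main theorems explain why this is hard to prove. The standard paradigms for time-space tradeoffs turn out to bound cumulative memory just as well, so they cannot tell the two measures apart.

Two easy answers should be set aside. Counting gives a gap for non-uniform programs, but only for functions that we cannot compute efficiently. One can also rename the random oracle and call it the input, but then both costs are far below the input length, and the proof works only because most of the input is never seen. The difficult case is that of an explicit function and of algorithms that have time to read their whole input polynomially many times.

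\subsection*{Our Results}

We settle this case. Our upper bounds are deterministic. Our time-space lower bounds hold for non-uniform randomized and quantum algorithms with bounded error, which may measure and discard qubits and may produce their outputs in an input-dependent order.

\subparagraph*{Cumulative memory versus the time-space product}

\begin{theorem}\label{thm:main}
There is an explicit total function on $n$ bits that a deterministic random-access machine (RAM) computes in time $\tO(n)$ with cumulative memory $\tO(n)$, and for which every randomized branching program or quantum circuit has $TS=\tOm(n^{3/2})$.
\end{theorem}

This establishes the gap conjectured in~\cite[Appendix A]{BK23}, though for a different function from the hash-graph proposed there. The exponent cannot be improved. In fact we find the entire relationship between the two measures. Write $\CM(f)$ and $\TS(f)$ for their least values over bounded-error branching programs for $f$.

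\begin{theorem}\label{thm:region}
Let $c,\tau>0$ be rational. There is a family of functions $f$ on $n$ bits with $\CM(f)=\tilde\Theta(n^c)$ and $\TS(f)=\tilde\Theta(n^\tau)$ if and only if
\[c\le\tau\le\min(3c/2,\,2).\]
In that case the family can be taken to be explicit.
\end{theorem}

Thus a function can have essentially the largest possible time-space product, $\tilde\Theta(n^2)$, and cumulative memory only $\tO(n^{4/3})$. The largest possible ratio of the two measures is $\tilde\Theta(n^{2/3})$.

\subparagraph*{Abrupt time-space tradeoffs}
In the familiar tradeoffs for general models, such as $TS=\Omega(n^2)$ or $T^2S=\Omega(n^3)$, a constant factor in space is worth a constant factor in time. We show that it can be worth a factor of almost $n$.

\begin{theorem}\label{thm:cliff}
For every $\varepsilon>0$ there is a constant $C$ such that, for all large $n$ and all integers $s$ with $\lceil\log n\rceil\le s\le n/\lceil\log n\rceil^{66}$, there is an explicit function with $n$ input bits and at most $n$ output bits with the following properties.
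\begin{itemize}
\item[(a)] A deterministic RAM computes it in time $\tO(n)$ and space $Cs$.
\item[(b)] Every randomized branching program or quantum circuit that computes it in space $s$ has cumulative memory at least $n^{2-\varepsilon}$, and hence time at least $n^{2-\varepsilon}/s$.
\end{itemize}
\end{theorem}

For example, for every constant $k$ there is a function computable in quasi-linear time and logarithmic space for which branching programs of width $n^k$ need length $n^{1.99}$. In a hierarchy theorem proved by diagonalization, the machine with more space also receives more time. Here it receives polynomially less.

Table~\ref{table} lists representative cases. Our functions are built for the purpose, and we have not tried to reduce the large powers of $\log n$ in the bounds.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Output bits & Deterministic upper bound & Randomized and quantum bound & Theorem\\ \hline
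$1$ & $\CM=\tO(n^{2/3})$ & $TS=\tOm(n)$ & \ref{thm:single}\\ \hline
$\tO(\sqrt n)$ & $\CM=\tO(n)$ & $TS=\tOm(n^{3/2})$ & \ref{thm:main}\\ \hline
$\tO(n)$ & $\CM=\tO(n^{4/3})$* & $TS=\tOm(n^{2})$ & \ref{thm:sep}\\ \hline
$\le n$ & $T=\tO(n)$ with $S=O(s)$ & $T\ge n^{2-\varepsilon}/s$ if $S\le s$ & \ref{thm:cliff}\\ \hline
\end{tabular}
\caption{Bounds for explicit functions on $n$ bits. The upper bound marked * is for branching programs, where one edge may carry many outputs. The others hold on a uniform RAM.}\label{table}
\end{table}

\subsubsection*{Previous work}

\subparagraph*{Pebbling and random oracles}
Abrupt tradeoffs have long been known for pebbling~\cite{PT78,LT82}, and pebbling bounds transfer to the random oracle model~\cite{DNW05,AS15}. Our recursion is modeled on the analysis of stacks of superconcentrators by Lengauer and Tarjan~\cite{LT82}. Our function also borrows two ideas from cryptography: data-dependent walks through a large table, from memory-bound functions~\cite{DGN03}, and sums of secretly shifted rows, from Maurer's randomized cipher~\cite{Mau92}.

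\subparagraph*{Classical time-space tradeoffs}
The method of Borodin and Cook~\cite{BC82} cuts a computation into blocks and shows that each block, \emph{even with unlimited internal memory}, produces few outputs. It gives tight bounds for sorting and for many algebraic problems~\cite{Bea91,Abr91}. To our knowledge it underlies all earlier $n^{1+\Omega(1)}$ time lower bounds for explicit functions on general branching programs of arbitrary polynomial width. Yu and Zhan~\cite{YZ23} found a different method, which applies to deterministic oblivious programs. For single-output functions the known time bounds, such as~\cite{BSSV03}, are only slightly super-linear.

\subparagraph*{Quantum time-space tradeoffs}
The Borodin--Cook method was carried over to quantum circuits in~\cite{KSdW07}, and has since been applied with input-dependent output order~\cite{BKW24,BHK26}. Recent papers prove tradeoffs for oracle problems with short outputs~\cite{HHL26,GJX26,DDL26}, with query bounds below the input length. The closest in spirit is that of Hao, Huang and Liu~\cite{HHL26}, who treat queries to a second oracle as outputs, an idea related to earlier work of Dinur~\cite{Din20}. Our argument can be seen as iterating that idea. Ding et al.~\cite{DDL26} also study blocks of a circuit through their degree.

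\subsubsection*{Our methods}

Like the pebbling example of~\cite{BK23}, our separating function joins a short task that needs much memory to a long task that needs little. The main work is to show that an algorithm without enough memory for the short task must pay far more than the time needed to read the input.

The short task has logarithmically many stages. Each stage reads one \emph{live} cell in each of many tables, and multiplies the values by a matrix with no singular square submatrix to get the addresses for the next stage. The outputs come from the last stage. A short block with unlimited memory can produce all of them, so the Borodin--Cook method does not apply.

We prove instead that a space-bounded block touches at most an eighth of the live cells of a stage, and that \emph{the block length for which this holds doubles from each stage to the next}. Suppose that each half of a block touches at most an eighth of the live cells of one stage. Then the whole block touches at most a quarter. This is too few to learn anything about a small set of addresses of the next stage, so the block finds live cells there only by chance. The chance of finding an eighth of them is small enough for a union bound over starting states. The fraction is therefore back to an eighth, and we can double again. We continue until a block is nearly as long as the input. Such a block cannot produce many more output bits than it had bits of memory at its start.

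For quantum algorithms we replace the number of live cells touched by the degree of the block's operator in those cells. Truncating the degree amplifies errors by an exponential factor at each stage. We pay for this by making earlier stages slightly wider.

\subparagraph*{Road map}
Section~\ref{sec:prelim} defines the models. Section~\ref{sec:limit} bounds the gap from above. Section~\ref{sec:method} defines the short task and proves our lower bound for it. Section~\ref{sec:app} derives the three theorems above, and Section~\ref{sec:single} treats single-output functions. Appendix~\ref{app:mult} contains an algorithm used in the upper bounds.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base 2, $n$ is sufficiently large, and $\ell=\lceil\log n\rceil$. A tilde hides factors of $\ell^{O(1)}$. A function is \emph{explicit} if it is computable in polynomial time. Inputs are read-only bit strings. An algorithm writes its output as statements of the form (position, value), in any order, and cannot read them back. It \emph{succeeds} if all its statements are correct and they cover all positions. It \emph{computes} $f$ if it succeeds with probability at least $2/3$ on every input.

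\subparagraph*{Branching programs}
A branching program of time $T$ has layers $0,\dots,T$, with a single node in layer 0. Each node before the last layer queries an input bit and has two edges to the next layer. As in~\cite{BK23}, an edge may carry any number of output statements. We set $S_0=0$, and for $t\ge1$ we let $S_t$ be the least positive integer such that layer $t$ has at most $2^{S_t}$ nodes. The space is $S=\max_t S_t$ and the cumulative memory is $\CM=\sum_tS_t$. Our rounding charges at least one bit per step, so $T\le\CM\le TS$. A randomized program is a distribution over deterministic ones, and each of its costs is the maximum over the support. Branching programs simulate RAMs, whose space we also measure in bits.

\subparagraph*{Quantum circuits}
A step of a quantum circuit consists of one query, preceded and followed by arbitrary input-independent quantum operations. It passes a memory $\mathcal M_t$ of $S_t\ge1$ qubits to the next step, where classical bits count as qubits and $S_0=0$. After purification, step $t$ is an isometry
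\[U_t(x):\mathcal M_{t-1}\to\mathcal M_t\otimes\mathcal E_t\]
whose entries are polynomials of degree at most 1 in the bits of $x$. The register $\mathcal E_t$ is never touched again. Measuring it in the standard basis determines the output statements of step $t$.

By an \emph{algorithm} we mean any sequence of isometries of this form. Branching programs are a special case: if node $v$ queries $x_i$ and moves to $v'$, map $|v\rangle$ to $|v'\rangle|v,x_i\rangle$. Fixing some input bits or ignoring some outputs gives another algorithm with the same costs. Each of our lower bounds is proved for a distribution on inputs, so it extends to random choices of an algorithm by averaging. We use the fact that computing the parity of $r$ bits takes $T\ge r/2$ steps, because acceptance probabilities have degree at most $2T$~\cite{BBC01}.

\subparagraph*{Blocks}
A \emph{block} is an interval of steps $I=(t,t']$. Composing them gives an isometry $U_I(x):\mathcal M_t\to\mathcal M_{t'}\otimes\mathcal E_I$ whose entries have degree at most $|I|$. We omit identity maps on earlier registers $\mathcal E_j$. For any operator $V$ between these spaces and any basis state $\omega$ of $\mathcal E_I$, write $V_\omega=(\mathrm{Id}\otimes\langle\omega|)V$. The operator and Frobenius norms satisfy
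\begin{equation}\label{eq:norms}
\|V\|_\op\le\|V\|_\Fr\le2^{S_t/2}\|V\|_\op,\qquad\sum_\omega\|V_\omega\|_\Fr^2=\|V\|_\Fr^2 .
\end{equation}
A block is \emph{$k$-productive} in a run if its statements are all correct and cover at least $k$ positions. The next proposition is the usual union bound over starting states (compare~\cite{KSdW07}).

\begin{proposition}\label{prop:start}
Let $Q(x)$ project $\mathcal E_I$ onto the outcomes that make $I$ $k$-productive on input $x$. The probability that $I$ is $k$-productive on $x$ is at most $\|Q(x)U_I(x)\|_\Fr^2$.
\end{proposition}

\begin{proof}
The probability is $\|(Q(x)U_I(x)\otimes\mathrm{Id})\psi\|^2$, where $\psi$ is the unit vector reached at time $t$. This is at most $\|Q(x)U_I(x)\|_\op^2$.
\end{proof}

\subparagraph*{Characters and a Cauchy matrix}
Let $b$ be the least number of the form $2\cdot3^i$ that exceeds $\ell$, so $b=\Theta(\ell)$. Then $\F=\F_2[X]/(X^b+X^{b/2}+1)$ is a field~\cite{vL99}. A \emph{cell} is a group of $b$ input bits, viewed as an element of $\F$. Every scalar- or matrix-valued function of cells $H=(H_z)_z$ has a unique expansion in the orthonormal characters
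\[\chi_\gamma(H)=(-1)^{\Tr(\sum_z\gamma_zH_z)},\qquad\gamma_z\in\F,\]
where $\Tr:\F\to\F_2$ is the trace. The character $\chi_\gamma$ \emph{involves} cell $z$ if $\gamma_z\ne0$. A function has \emph{degree at most $k$ in a set $C$ of cells} if each character in its expansion involves at most $k$ cells of $C$. The degree of a product is at most the sum of the degrees, and $U_I$ has degree at most $|I|$ in every set of cells.

For $0\le i<2^\ell$, let $\langle i\rangle\in\F$ have the binary digits of $i$ as its coefficients. Define
\[A_{ij}=1/(X^{b-1}+\langle i\rangle+\langle j\rangle),\qquad0\le i,j<2^\ell .\]
This is a Cauchy matrix, so all its square submatrices are nonsingular.

\begin{proposition}\label{prop:cauchy}
For $r\le2^\ell$, every nontrivial linear combination of at most $r/2$ rows of $A$ has more than $r/2$ nonzero entries among its first $r$.
\end{proposition}

\begin{proof}
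If a nontrivial combination of $k$ rows had $k$ zeros, some $k\times k$ submatrix would be singular. So at least $r-k+1$ of the first $r$ entries are nonzero.
\end{proof}

\section{The largest possible gap between the two measures}\label{sec:limit}

Memory takes time to fill, which limits how narrow a spike can be.

\begin{proposition}\label{prop:limit}
Every function $f$ on $n$ bits has $\CM(f)\le\TS(f)\le\min(\sqrt2\,\CM(f)^{3/2},\,n^2)$.
\end{proposition}

\begin{proof}
The first inequality is immediate, and a complete decision tree has $T=S=n$. Now take any deterministic program and delete its unreachable nodes. Each layer is then at most twice as large as the previous one, so $S_t$ takes all the values $1,\dots,S$. Hence $S^2/2\le\CM$, and we also have $T\le\CM$. For a randomized program, apply this to each program in its support.
\end{proof}

To meet this bound, an algorithm should spend about $s^2$ steps in small space and about $s$ steps in space $s$, and the function should make both phases unavoidable.

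\section{A method for proving lower bounds that depend on peak space}\label{sec:method}

\subsection*{The pointer chain function}

Fix integers $s$ and $\lambda$ with $\ell\le s\le n/\ell^{66}$ and $1\le\lambda\le\ell/100$. The lower bound will apply to space at most $s$. A larger $\lambda$ brings the space of the fast algorithm closer to $s$, at some cost in the time bound. Only Theorem~\ref{thm:cliff} needs $\lambda>1$. Define the \emph{widths}
\[m=32\lceil s/\lambda\rceil,\qquad m_a=m\,(1+\lfloor a/\lambda\rfloor)^{63}\quad(0\le a\le\ell).\]
Let $N$ be the largest power of two with $Nb\sum_am_a\le n$. Since $\sum_am_a\le(\ell+1)^{64}m$ and $m\le32s$, such an $N\ge1$ exists, and $mN=\Omega(n/\ell^{65})$. Let $q$ be the largest power of two with
\begin{equation}\label{eq:q}
q\le mN/2^{65\lambda+5}.
\end{equation}
Then $2\le q\le n$ and $q=\tOm(n/2^{65\lambda})$.

Three more positive integers describe the output: a number of shifts $L\le N$, a number of rows $R\le n$, and a number of output bits $M\le\min(n,LRb)$. We require $R\le m/2$ unless $\lambda=1$.

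\begin{definition}
The input of $\Chain$ is divided into \emph{stages} $a=\ell,\ell-1,\dots,0$, which are evaluated in that order. Stage $a$ consists of $m_a$ tables $H_{a,j}$, for $0\le j<m_a$, with $N$ cells each. Any remaining input bits are ignored.

Set $p_{\ell,j}=0$ for all $j$. For $a=\ell-1,\dots,0$ and $0\le i<m_a$, let the address $p_{a,i}$ be the lowest $\log N$ bits of
\begin{equation}\label{eq:address}
w_{a,i}=\sum_{j<m_{a+1}}A_{ij}\,H_{a+1,j}[p_{a+1,j}].
\end{equation}
The outputs are the first $M$ bits of the list of field elements
\[z_{\sigma,i}=\sum_{j<m}A_{ij}\,H_{0,j}[p_{0,j}\oplus\sigma],\qquad0\le\sigma<L,\quad0\le i<R.\]
\end{definition}

For $a\ge1$, let $C_a$ be the set of \emph{live} cells $H_{a,j}[p_{a,j}]$. Let $C_0^\sigma$ be the set of cells $H_{0,j}[p_{0,j}\oplus\sigma]$. The sets $C_0^\sigma$ are pairwise disjoint. The locations of the live cells of stage $a$ are determined by stages $\ell,\dots,a+1$.

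\begin{proposition}\label{prop:upper}
A deterministic RAM, given the parameters, computes $\Chain$ in time $\tO(L(m+R))$ and space $O((m_\ell+R)\ell)$. If $L=1$, a decision tree of depth $\tO(s)$ computes it.
\end{proposition}

\begin{proof}
The RAM follows the definition, keeping only the current addresses and values. It performs one multiplication by a corner of $A$ for each stage and each shift, using Lemma~\ref{lem:mult}. The decision tree reads the $\sum_am_a=\tO(s)$ live cells.
\end{proof}

Here is our main lower bound.

\begin{theorem}\label{thm:chain}
Suppose that an algorithm with space at most $s$ succeeds for $\Chain$ with probability at least $2/3$ on a uniformly random input. Then
\[T>q\qquad\text{and}\qquad TS\ \ge\ \CM\ \ge\ \frac{qM}{10\ell}.\]
\end{theorem}

For the rest of this section we fix an algorithm with space at most $s$. By averaging we may also fix the ignored input bits. Expectations are over uniformly random tables $H$.

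\subsection*{Blocks have low degree in the live cells}

For a matrix-valued function $V$ of $H$, define
\[\|V\|=\big(\E\,\|V(H)\|_\op^2\big)^{1/2},\qquad\|V\|_\infty=\max_H\|V(H)\|_\op .\]
In this subsection we fix an arbitrary shift $\sigma$ and write $C_0=C_0^\sigma$.

\begin{definition}
The \emph{truncation} $\Pi_aV$ is defined separately for each fixing of stages $\ell,\dots,a+1$. The fixing determines $C_a$. Expand $V$ in characters of the remaining cells, and delete every character that involves more than $m_a/8$ cells of $C_a$.
\end{definition}

\begin{lemma}\label{lem:trunc}
The linear map $\Pi_a$ increases each of $\|\cdot\|$ and $\|\cdot\|_\infty$ by a factor of at most $2^{m_a}-2$.
\end{lemma}

\begin{proof}
Fix stages $\ell,\dots,a+1$, and let $\mathsf E_z$ average over the value of cell $z$. By convexity, $\mathsf E_z$ increases neither norm, taken over the remaining cells. It deletes exactly the characters that involve $z$. Therefore
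\[\Pi_a=\sum_{Z\subseteq C_a,\ |Z|\le m_a/8}\ \prod_{z\in Z}(1-\mathsf E_z)\prod_{z\in C_a\setminus Z}\mathsf E_z ,\]
and the factor is at most
\[\sum_{j\le m_a/8}\binom{m_a}{j}2^j\le16^{m_a/8}\sum_j\binom{m_a}{j}8^{-j}=\Big(\frac{9\sqrt2}{8}\Big)^{m_a}\le2^{m_a}-2 .\]
This holds for every fixing, so it holds overall.
\end{proof}

Let $d=\log q\le\ell$. For $0\le a\le d$ define
\[\delta_a=\max_{|I|\le q/2^a}\|U_I-\Pi_aU_I\|,\qquad\eta_a=2^{-(a+65\lambda)m_a/16}.\]
A block of at most one step has degree at most 1, so $\delta_d=0$. The next lemma is the doubling step.

\begin{lemma}\label{lem:double}
For $0\le a<d$, we have $\delta_a\le2^{m_a+m_{a+1}}\,\delta_{a+1}+2^{s/2}\eta_a$.
\end{lemma}

\begin{proof}
Let $|I|\le q/2^a$. Split $I$ into consecutive blocks $I_1,I_2$, each of length at most $q/2^{a+1}$. Put
\[U=U_I=U_{I_2}U_{I_1},\qquad V_i=\Pi_{a+1}U_{I_i},\qquad V=V_2V_1 .\]
We have $U-V=U_{I_2}(U_{I_1}-V_1)+(U_{I_2}-V_2)V_1$. Tensoring with an identity does not change the operator norm, and $\|V_1\|_\infty\le2^{m_{a+1}}-2$ by Lemma~\ref{lem:trunc}. Hence
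\begin{equation}\label{eq:UV}
\|U-V\|\le2^{m_{a+1}}\delta_{a+1}.
\end{equation}

\begin{claim}
$\E\,\|V-\Pi_aV\|_\Fr^2\le\eta_a^2\ \E\,\|V\|_\Fr^2$.
\end{claim}

\begin{proof}[Proof of Claim]
We prove this for each fixing of stages $\ell,\dots,a+2$. The fixing determines $C_{a+1}$. Let $Y$ be the contents of stage $a+1$, and expand in the characters of stages $a,\dots,0$:
\[V=\sum_\gamma\widehat V_\gamma(Y)\,\chi_\gamma,\qquad g_\gamma(Y)=\|\widehat V_\gamma(Y)\|_\Fr^2\ge0 .\]
This expansion has two properties.
\begin{itemize}
\item[(i)] Only characters $\chi_\gamma$ involving at most $|I|$ cells occur. Indeed, $\Pi_{a+1}$ only deletes characters, so $V_i$ has degree at most $|I_i|$ in the unfixed cells.
\item[(ii)] Each $g_\gamma$ has degree at most $m_{a+1}/2$ in $C_{a+1}$. Indeed, each $V_i$ has degree at most $m_{a+1}/8$ there, so $\widehat V_\gamma$ has degree at most $m_{a+1}/4$, and $g_\gamma$ is the sum of the squared absolute values of its entries.
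\end{itemize}
Put $k=m_a/8$. The set $C_a$ is a function of $Y$, so Parseval's identity over stages $a,\dots,0$ gives
\begin{equation}\label{eq:parseval}
\E\,\|V-\Pi_aV\|_\Fr^2=\sum_\gamma\E_Y\Big[g_\gamma(Y)\cdot\mathbf 1[\chi_\gamma\text{ involves more than $k$ cells of }C_a]\Big].
\end{equation}

Let $Z$ be a fixed set of $k$ cells of stage $a$. We show that
\begin{equation}\label{eq:indep}
\E_Y\big[g_\gamma\cdot\mathbf 1[Z\subseteq C_a]\big]\le N^{-k}\,\E_Y[g_\gamma].
\end{equation}
If two cells of $Z$ are in the same table, the left side is zero. Otherwise $Z$ meets a set $J$ of $k$ tables, and $\mathbf 1[Z\subseteq C_a]$ is a function of $(w_{a,i})_{i\in J}$ whose mean over $\F^J$ is $N^{-k}$. This is also true for the shifted set when $a=0$. The indicator therefore equals $N^{-k}$ plus a linear combination of the functions
\[(-1)^{\Tr(\sum_{i\in J}\beta_iw_{a,i})},\qquad0\ne\beta\in\F^J .\]
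Since $k\le m_{a+1}/2$, equation~\eqref{eq:address} and Proposition~\ref{prop:cauchy} show that each of these is a character of $Y$ involving more than $m_{a+1}/2$ cells of $C_{a+1}$. By (ii) it is orthogonal to $g_\gamma$. This proves~\eqref{eq:indep}.

The indicator in~\eqref{eq:parseval} is at most the sum of $\mathbf 1[Z\subseteq C_a]$ over all sets $Z$ of $k$ cells of stage $a$ that $\chi_\gamma$ involves. By (i) there are at most $\binom{|I|}{k}$ such sets. Finally, $\sum_\gamma\E[g_\gamma]=\E\|V\|_\Fr^2$, and by~\eqref{eq:q},
\[\binom{|I|}{k}N^{-k}\le\Big(\frac{8e\,q}{2^am_aN}\Big)^k\le2^{-(a+65\lambda)k}=\eta_a^2 .\qedhere\]
\end{proof}

We now use the space bound. By the claim and~\eqref{eq:norms},
\[\|V-\Pi_aV\|\le2^{s/2}\eta_a\|V\|\le2^{s/2}\eta_a\,(1+\|U-V\|).\]
Since $\lambda m\ge32s$, we have $2^{s/2}\eta_a\le1$. With Lemma~\ref{lem:trunc} this gives
\[\|U-\Pi_aU\|\le(2^{m_a}-1)\|U-V\|+\|V-\Pi_aV\|\le2^{m_a}\|U-V\|+2^{s/2}\eta_a .\]
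Substituting~\eqref{eq:UV} completes the proof.
\end{proof}

The widths were chosen so that $\eta_a$ outweighs all the amplification that follows it.

\begin{lemma}\label{lem:delta}
$\delta_0\le2^{-64s}$.
\end{lemma}

\begin{proof}
Unrolling Lemma~\ref{lem:double} from $\delta_d=0$ gives $\delta_0\le2^{s/2}\sum_{a<d}4^{m_0+\dots+m_a}\eta_a$. Fix $a$ and let $j=1+\lfloor a/\lambda\rfloor$, so that $\lambda j\le a+\lambda$. Then
\[m_0+\dots+m_a\le\lambda m\sum_{i=1}^ji^{63}\le\lambda m\Big(j^{63}+\frac{j^{64}}{64}\Big)\le\frac{(a+65\lambda)\,m_a}{64}.\]
The term with index $a$ is therefore at most $2^{-(a+65\lambda)m_a/32}\le2^{-a-65s}$, because $m_a\ge32$ and $\lambda m_a\ge32s$. Summing gives $\delta_0\le2^{s/2+1-65s}\le2^{-64s}$.
\end{proof}

\subsection*{From low degree to few outputs}

\begin{lemma}\label{lem:block}
Let $I=(t,t']$ have length at most $q$, and let $1\le k\le3s$. On a uniformly random input, $I$ is $k$-productive with probability at most $\big(2^{(S_t-k)/2}+n^{-63}\big)^2$.
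\end{lemma}

\begin{proof}
Write $U=U_I$. For each fixing of stages $\ell,\dots,1$, expand $U$ in the characters of stage 0. Delete every character that involves more than $m/8$ cells of $C_0^\sigma$ for some $\sigma<L$, and call the result $V$. Lemma~\ref{lem:delta} holds for each shift. So Parseval's identity, \eqref{eq:norms} and $L\le n\le2^s$ give
\begin{equation}\label{eq:final}
\E\|V\|_\Fr^2\le2^{S_t},\qquad\E\|U-V\|_\Fr^2\le L\cdot2^s\cdot2^{-128s}\le n^{-126}.
\end{equation}

Fix stages $\ell,\dots,1$ and an outcome $\omega$ whose statements cover at least $k$ positions. Choose $k$ of its statements, with distinct positions. The function $g_\omega=\|V_\omega\|_\Fr^2$ has degree at most $m/4$ in each $C_0^\sigma$. The indicator that the chosen statements are correct is
\[2^{-k}\sum_B\pm(-1)^{\text{sum of the true output bits at the positions in }B},\]
where $B$ ranges over subsets of the $k$ positions and the term for $B=\emptyset$ is $+1$.

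Every nonzero $\F_2$-linear functional on $\F$ has the form $z\mapsto\Tr(\beta z)$ with $\beta\ne0$. So for $B\ne\emptyset$ the term is $\pm(-1)^{\Tr(\sum\beta_{\sigma,i}z_{\sigma,i})}$ with some $\beta_{\sigma,i}\ne0$. For that $\sigma$, at most $\min(k,R)$ of the $\beta_{\sigma,i}$ are nonzero. This number is at most $m/2$, since either $R\le m/2$, or $\lambda=1$ and $m=32s$. By Proposition~\ref{prop:cauchy} and the disjointness of the sets $C_0^\sigma$, the term is a signed character involving more than $m/2$ cells of $C_0^\sigma$. It is therefore orthogonal to $g_\omega$.

Thus the expectation of $g_\omega$ times the indicator is exactly $2^{-k}\E[g_\omega]$. Let $Q$ be the projector of Proposition~\ref{prop:start}. Summing over $\omega$ and averaging over the fixed stages gives $\E\|QV\|_\Fr^2\le2^{-k}\E\|V\|_\Fr^2$. By~\eqref{eq:final} and the triangle inequality,
\[\big(\E\|QU\|_\Fr^2\big)^{1/2}\le2^{(S_t-k)/2}+n^{-63}.\]
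Proposition~\ref{prop:start} now gives the lemma.
\end{proof}

We finish by placing block boundaries at moments of low memory, as in~\cite{BK23}.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
If $T\le q$, apply Lemma~\ref{lem:block} to the whole computation, with $S_0=0$ and $k=1$. The success probability is then at most $(2^{-1/2}+n^{-63})^2<2/3$. Hence $T>q$.

Let $h=q/2$ and $J=\lfloor T/h\rfloor\ge2$. If $J\ge n$, then $\CM\ge T\ge hM$ and we are done, so assume $J<n$. For $1\le i\le J$, let $t_i$ minimize $S_t$ over $(i-1)h<t\le ih$. Put $t_0=0$ and $t_{J+1}=T$. The $J+1$ blocks $(t_i,t_{i+1}]$ have length at most $q$, and $h\sum_{i=0}^JS_{t_i}\le\CM$.

Let $k_i=S_{t_i}+2\ell\le3s$. By Lemma~\ref{lem:block}, block $i$ is $k_i$-productive with probability at most $4/n^2$. So there is a successful run in which no block $i$ is $k_i$-productive. That run covers all $M$ positions, whence
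\[M\le\sum_{i=0}^Jk_i\le\frac{\CM}{h}+2\ell(J+1)\le\frac{\CM+4\ell T}{h}\le\frac{10\ell\,\CM}{q}.\qedhere\]
\end{proof}

\section{Applications to classical and quantum computation}\label{sec:app}

\subsection*{Abrupt time-space tradeoffs}

\begin{proof}[Proof of Theorem~\ref{thm:cliff}]
We may assume that $\varepsilon\le1$ is rational. Take $\Chain$ with
\[\lambda=\lfloor\varepsilon\ell/100\rfloor,\qquad L=N,\qquad R=m/2,\qquad M=Nmb/2 .\]
Then $M\le n$ and $M=\tOm(n)$. With constants depending on $\varepsilon$, we have $m_\ell=O(m)$ and $m=O(s/\ell)$. Proposition~\ref{prop:upper} gives time $\tO(Nm)=\tO(n)$ and space $O(s)$, which is (a). Since $q=\tOm(n^{1-0.65\varepsilon})$, Theorem~\ref{thm:chain} shows that space $s$ forces $\CM=\tOm(n^{2-0.65\varepsilon})$. This exceeds $n^{2-\varepsilon}$ for large $n$, which is (b).
\end{proof}

\begin{remark}
With $\lambda=1$, the same proof gives space $\tO(s)$ in (a) and cumulative memory $\tOm(n^2)$ in (b).
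\end{remark}

\subsection*{A long task with little memory}

We next need a task that takes $\tO(s^2)$ steps in logarithmic space and has $TS=\tOm(s^3)$ whenever $S\ge s$. For $s\le\sqrt n$, which covers Theorem~\ref{thm:main}, the parity of $s^2$ bits will do. For larger $s$ we use a batch of range queries and an ordinary Borodin--Cook argument.

\begin{definition}
Let $s,M\le n$ and $D=\ell+2$. The input of $\Ranges$ is a string $u\in\{0,1\}^n$ together with $M$ \emph{requests}. A request lists $D$ intervals of positions in $u$, each given by a start and a length. Intervals are clipped so that they lie within $u$ and have length at most $n/s$. The output consists of the parity of $u$ and, for each request, the sum modulo 2 of the parities of its intervals.
\end{definition}

The input has $O(n\ell^2)$ bits. Direct evaluation takes time $\tO(n+Mn/s)$ and space $O(\ell)$.

\begin{lemma}\label{lem:ranges}
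If an algorithm computes $\Ranges$ in time $T$ and space at most $S$, where $S\ge s$, then $TS=\tOm(nM)$.
\end{lemma}

\begin{proof}
Let $\rho=S+\ell$ and $G=8D\rho=\tO(S)$. The parity of $u$ forces $T\ge n/2$, which suffices if $M<2G$. So assume that $2G\le M\le n$. Choose $G$ disjoint intervals of length $r=\lfloor n/G\rfloor\le n/s$ and call them \emph{groups}. Let $v\in\F_2^G$ be the vector of their parities.

We fix the requests so that each consists of $D$ distinct groups, and any $G$ requests together use more than $G/2$ groups. This is possible because independent random requests fail with probability at most $M^G\cdot2^G\cdot2^{-DG}<1$. Each answer is now a linear form in $D$ coordinates of $v$. Any $G$ of these forms have rank more than $G/(2D)=4\rho$, since a basis chosen among them uses every coordinate that any of them uses.

Let $u$ be uniform, and ignore the output for its parity. Put $h=\lfloor r\rho/(2\ell)\rfloor=\Omega(n/\ell^2)$. For a block $I$ of at most $h$ steps and an outcome $\omega$, the function $g_\omega(u)=\|(U_I(u))_\omega\|_\Fr^2$ is nonnegative and has degree at most $2h$ in the bits of $u$. Conditional expectation given $v$ removes every parity character of $u$ whose support is not a union of groups. Hence $\E[g_\omega\mid v]$ has degree at most $2h/r\le\rho/\ell$ in $v$, and so has at most $(G+1)^{\rho/\ell}\le2^\rho$ nonzero Fourier coefficients. By nonnegativity each has absolute value at most $\E[g_\omega]$. Thus $\E[g_\omega\mid v]\le2^\rho\,\E[g_\omega]$ for every $v$.

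If $\omega$ answers at least $G$ requests, its answers are correct for at most a $2^{-4\rho}$ fraction of the vectors $v$. By Proposition~\ref{prop:start}, $I$ is $G$-productive with probability at most
\[2^{-3\rho}\sum_\omega\E[g_\omega]\le2^{S-3\rho}\le n^{-2}.\]
If $T\le h\lfloor M/G\rfloor$, the computation splits into at most $M/G\le n$ such blocks. Every successful run then has a $G$-productive block, so the success probability is at most $1/n$. Therefore $T>hM/(2G)=\tOm(nM/S)$.
\end{proof}

\subsection*{Separating cumulative memory from the time-space product}

\begin{theorem}\label{thm:sep}
For every rational $0<\alpha\le2/3$ there is an explicit total function $f_\alpha$ on $n$ bits with the following properties.
\begin{itemize}
\item[(a)] A deterministic branching program computes $f_\alpha$ with time and cumulative memory $\tO(n^{2\alpha})$ and space $\tO(n^\alpha)$. If $\alpha\le1/2$, so does a deterministic RAM.
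\item[(b)] Every randomized branching program or quantum circuit computing $f_\alpha$ has $TS=\tOm(n^{3\alpha})$.
\end{itemize}
\end{theorem}

\begin{proof}
We describe a function on $O(n\ell^2)$ bits. Replacing $n$ by $\lfloor n/\ell^3\rfloor$ and padding the input changes the bounds only by logarithmic factors.

Let $s=\lfloor n^\alpha\rfloor$ and $M=\lceil s^3/n\rceil\le n$. The function consists of two tasks on disjoint inputs. The \emph{long task} is the parity of $s^2$ bits if $\alpha\le1/2$, and is $\Ranges$ otherwise. The \emph{short task} is $\Chain$ with $\lambda=L=1$ and $R=M$.

For (a), perform the long task first, in time $\tO(s^2)$ and space $O(\ell)$. Then run the decision tree of Proposition~\ref{prop:upper}, which has time and space $\tO(s)$. Each phase has cumulative memory $\tO(s^2)$. If $\alpha\le1/2$ then $R\le s$, so the RAM of Proposition~\ref{prop:upper} also has time and space $\tO(s)$.

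For (b), an algorithm for $f_\alpha$ gives an algorithm for each task with the same costs. If $S\le s$, Theorem~\ref{thm:chain} gives $TS=\tOm(nM)$, and $nM\ge s^3$. If $S>s$ and $\alpha\le1/2$, then $T\ge s^2/2$ and so $TS\ge s^3/2$. If $S>s$ and $\alpha>1/2$, Lemma~\ref{lem:ranges} gives $TS=\tOm(nM)$.
\end{proof}

Theorem~\ref{thm:main} is the case $\alpha=1/2$. The proof also shows that low cumulative memory \emph{requires} the spike. By Theorem~\ref{thm:chain}, capping the space at $s$ raises the cumulative memory from $\tO(s^2)$ to $\tOm(s^3)$, although the cap is only a polylogarithmic factor below the space used in (a).

To obtain the remaining pairs of exponents we add a task on which the two measures agree.

\begin{proposition}[Theorem 3.3 in~\cite{BK23}]\label{prop:sort}
A randomized branching program that sorts $r$ integers from $\{1,\dots,r^3\}$ with bounded error has time $\Omega(r^2/\log^2r)$ or cumulative memory $\Omega(r^2/\log r)$. This holds even if a query returns a whole integer.
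\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
The inequalities are necessary by Proposition~\ref{prop:limit}. Suppose that they hold, and put $\alpha=\tau/3\le2/3$ and $r=\lfloor n^{c/2}/\ell^2\rfloor$. Let $f$ consist of $f_\alpha$ on half of the input and the sorting of $r$ integers stored in the other half. Theorem~\ref{thm:sep} gives $\TS(f)=\tOm(n^\tau)$. Proposition~\ref{prop:sort} and $\CM\ge T$ give $\CM(f)=\tOm(n^c)$.

For the upper bounds, sort in passes, each of which finds and outputs the next $\lceil n^\alpha\rceil$ elements. Since $\alpha\le c/2$, this takes time $\tO(n^{c-\alpha})$ and space $\tO(n^\alpha)$. Follow it with the program of Theorem~\ref{thm:sep}(a). The result has
\[\CM=\tO(n^c+n^{2\alpha})=\tO(n^c),\qquad TS=\tO\big((n^{c-\alpha}+n^{2\alpha})\,n^\alpha\big)=\tO(n^\tau).\qedhere\]
\end{proof}

\section{Separations for single-output functions}\label{sec:single}

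The optimal exponent $3/2$ is also attained by Boolean functions, for time-space products up to the input length.

\begin{theorem}\label{thm:single}
For every rational $0<\alpha\le1/3$ there is an explicit total Boolean function on $n$ bits that a deterministic RAM computes with cumulative memory $\tO(n^{2\alpha})$, and for which every randomized branching program or quantum circuit has $TS=\tOm(n^{3\alpha})$.
\end{theorem}

\begin{proof}
For $\alpha\le1/3$ the construction of Theorem~\ref{thm:sep} has $M=1$, so each task has one output bit. Output the XOR of the two bits. The upper bound is unchanged. Fixing the input of either task leaves the other task or its negation, so the lower bound is unchanged too.
\end{proof}

We do not obtain a polynomially super-linear bound for a single output. An explicit Boolean function with $TS\ge n^{1+\Omega(1)}$ would need time $n^{1+\Omega(1)}$ on branching programs of polylogarithmic space, and finding one is a long-standing open problem (see~\cite{YZ23}). The same problem limits Theorem~\ref{thm:cliff}. Outputs can be computed one at a time, so a time bound of $n^{2+\Omega(1)}$ for $n$ output bits would imply a deterministic time bound of $n^{1+\Omega(1)}$, in the same space, for one of them.

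\appendix
\section{Multiplying by the Cauchy matrix}\label{app:mult}

The entry $A_{ij}$ depends only on $i\oplus j$. Cauchy matrices with this property are familiar from code-based cryptography~\cite{MB09}, and they can be applied quickly in linear space.

\begin{lemma}\label{lem:mult}
Let $r\le n$. A deterministic RAM can multiply a vector by a top-left corner of $A$ with at most $r$ rows and at most $r$ columns in time $\tO(r)$, using $O(r\ell)$ bits.
\end{lemma}

\begin{proof}
By padding with zeros, assume that the corner is $r\times r$ and that $r\le2^\ell$ is a power of two. Let $y\in\F^r$ be the vector and let $g(i)=1/(X^{b-1}+\langle i\rangle)$, so that $A_{ij}=g(i\oplus j)$. Field operations take time $\ell^{O(1)}$ and space $O(\ell)$, so we can tabulate $g$ on $0,\dots,r-1$. Write $g(i)=\sum_{\mu<b}g_\mu(i)X^\mu$ and $y(j)=\sum_{\nu<b}y_\nu(j)X^\nu$ with coefficients in $\{0,1\}$. Then
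\[(Ay)_i=\sum_{\mu,\nu<b}X^{\mu+\nu}\Big(\sum_{j<r}g_\mu(i\oplus j)\,y_\nu(j)\bmod2\Big).\]
For each pair $(\mu,\nu)$, three fast Walsh--Hadamard transforms over the integers compute all $r$ inner sums. They use $O(r\log(2r))$ operations on $O(r)$ integers of $O(\ell)$ bits. We process the $b^2$ pairs one at a time in the same workspace, adding each contribution to the result.
\end{proof}

\end{document}
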